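# Extended geometrically finite representations via flows and singular values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang characterized the *divergent* extended geometrically finite (EGF) representations by a dominated splitting over a flow space built from a suitably chosen Gromov model. We characterize *all* EGF representations by a domination property over the same flow spaces, for *every* Gromov model. We also characterize them by two singular value inequalities, with no boundary set or limit map assumed. Finally, we answer a question of Wang in the negative: a weakly dominated representation need not be EGF, even if its image is Zariski dense.

## 1. Introduction

### 1.1. Setting

Let $\mathbb K=\mathbb R$ or $\mathbb C$ and $1\le k\le d/2$. Let $(\Gamma,\mathcal P)$ be a non-elementary relatively hyperbolic group with Bowditch boundary $\partial$.

A *Gromov model* is a proper geodesic hyperbolic space $X$, every point of which is uniformly close to a bi-infinite geodesic, with a proper isometric $\Gamma$-action of the following kind. The action preserves a family of disjoint open horoballs whose stabilizers are the conjugates of the groups in $\mathcal P$, and it is cocompact on their complement $X^{th}$. Then $\partial X=\partial$.

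Fix $o\in X^{th}$. Put $|\gamma|_X=d(o,\gamma o)$, and write $\gamma_n\to x$ if $\gamma_no\to x\in\partial$. Let $|\gamma|_{\rm rel}$ be the word length with respect to $\Sigma\cup\bigcup_{P\in\mathcal P}P$, where $\Sigma$ is a finite symmetric generating set.

For $\rho:\Gamma\to\mathrm{SL}(d,\mathbb K)$, with $\sigma_1\ge\dots\ge\sigma_d$ denoting singular values, put
$$\omega(\gamma)=\log\|\wedge^k\rho(\gamma)\|=\log(\sigma_1\cdots\sigma_k)(\rho(\gamma)),\qquad \alpha(\gamma)=\log\frac{\sigma_k}{\sigma_{k+1}}(\rho(\gamma)).$$
The representation is *divergent* if $\alpha(\gamma)\to\infty$ as $\gamma$ leaves finite sets. It is *weakly dominated with respect to $X$* if $\alpha(\gamma)\ge c|\gamma|_X-C$ for some $c,C>0$.

**EGF representations.** Let $\mathrm{Fl}$ be the space of flags $V\subset W$ in $\mathbb K^d$ with $\dim V=k$ and $\dim W=d-k$. The group $\Gamma$ acts on it through $\rho$. Flags $(V,W)$ and $(V',W')$ are *transverse* if $V\oplus W'=V'\oplus W=\mathbb K^d$. A *boundary extension* is a continuous equivariant surjection $\zeta:\Lambda\to\partial$ from a compact metrizable $\Gamma$-space.

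Following Weisman [We1], $\rho$ is *$P_k$-EGF* (or just EGF) if there are a boundary extension with $\Lambda\subset \mathrm{Fl}$, in which flags in different fibres are transverse, and open sets $\Omega_y\subset\mathrm{Fl}$ containing $\Lambda\setminus\zeta^{-1}(y)$, for $y\in\partial$, such that:

**(E)** If $\gamma_n\to x$ and $\gamma_n^{-1}\to y$, if $B\subset\Omega_y$ is compact, and if $U\supset\zeta^{-1}(x)$ is open, then $\gamma_nB\subset U$ for large $n$.

This is the definition used in [Wa1, We2]. The current version of [We1] also requires:

**(E′)** For compact $Z\subset\partial$, the set $\bigcap_{y\in Z}\Omega_y$ is a neighbourhood of $\zeta^{-1}(\partial\setminus Z)$.

We never assume (E′), and we verify it whenever we prove that a representation is EGF. Our results therefore hold for both definitions.

**Flows.** Fix a closed set $\mathcal G$ of parametrized geodesic lines in $X$, invariant under $\Gamma$ and the geodesic flow, which contains a line joining each ordered pair of distinct points of $\partial$. One may take all lines, or Wang's set $\mathcal F(X)$. For a boundary extension $\zeta$ put
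$$Y=Y(\Lambda,\zeta,X)=\{(x,y,\ell)\in\Lambda^2\times\mathcal G:\ \ell(+\infty)=\zeta(x),\ \ell(-\infty)=\zeta(y)\},$$
with the flow $\phi^t$ acting on $\ell$. For $\mathcal G=\mathcal F(X)$ this is the space $\mathcal F(\Lambda,\zeta,X)$ of [Wa1].

A *metric* is a continuous family of Euclidean or Hermitian norms $\|\cdot\|_z$ on $\mathbb K^d$, for $z\in Y$, with $\|\rho(\gamma)v\|_{\gamma z}=\|v\|_z$. A *splitting* is a continuous, equivariant, flow-invariant decomposition $\mathbb K^d=E^s_z\oplus E^u_z$ with $\dim E^s_z=k$. For $t\ge0$ put
$$D(z,t)=\sup\Big\{\frac{\|v\|_{\phi^tz}\,\|w\|_z}{\|w\|_{\phi^tz}\,\|v\|_z}:\ 0\ne v\in E^s_z,\ 0\ne w\in E^u_z\Big\}.$$
Following Tholozan and Wang (see [Wa1, §3]), $\rho$ is *Anosov in restriction to $Y$* if $D(z,t)\le Ce^{-ct}$ for some splitting, some metric and some $c,C>0$.

### 1.2. Previous results

**Theorem** (Wang [Wa1, Theorem 1.2]). *A representation is divergent and EGF if and only if it is Anosov in restriction to $Y(\Lambda,\zeta,X)$ for some Gromov model $X$ and some minimal boundary extension. In that case it is weakly dominated with respect to $X$.*

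Here "minimal" means that the fibres over conical points are singletons, and that every point of a parabolic fibre is an accumulation point of the orbit of a conical point under the corresponding parabolic subgroup. The theorem extends the flow characterizations of relatively Anosov representations due to Canary–Zhang–Zimmer [CZZ] and Zhu–Zimmer [ZZ].

Wang asks for a flow interpretation of general EGF representations. He also asks whether weak domination implies EGF [Wa1, Question 1.10]. Zhu and Zimmer considered it unlikely that their contracting flow approach could handle general EGF representations [ZZ, §1.2]. Divergence is a real restriction: relatively hyperbolic, projectively convex cocompact groups are EGF [We2], and they need not be divergent.

The known singular value criteria for relatively Anosov representations also assume limit maps or transversality [Z1, Z2], and they concern only divergent representations. The relatively Morse condition of [KL] is not necessary even in the relatively Anosov case [Wa2]. Weisman's criterion [We1, Proposition 4.6] presupposes a transverse boundary extension. I know of no earlier characterization of general EGF representations by flows or by singular values.

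### 1.3. New results

**Definition.** The representation $\rho$ is *return-dominated over $Y$* if there is a splitting with the following property. For every compact $K\subset Y$ there are $c,C>0$ such that
$$D(z,t)\le C\exp\big(-c\cdot\mathrm{Leb}\{s\in[0,t]:\phi^sz\in\Gamma K\}\big)\quad\text{whenever } z,\phi^tz\in\Gamma K .$$

This does not depend on the metric, since any two metrics are comparable over $\Gamma K$. It is implied by being Anosov in restriction to $Y$, and is equivalent to that property if $\Gamma\backslash Y$ is compact.

**Definition.** Consider the non-negative quantities
$$\Delta_X(a,b)=|a|_X+|b|_X-|ab|_X,\qquad \Delta_\rho(a,b)=\omega(a)+\omega(b)-\omega(ab).$$
The representation $\rho$ is *coarsely additive* if for every $R$ there is $C$ such that $\Delta_X(a,b)\le R$ implies $\Delta_\rho(a,b)\le C$.

**Theorem A.** *Let $X$ be any Gromov model and $\rho:\Gamma\to\mathrm{SL}(d,\mathbb K)$ any representation. The following are equivalent.*

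- (a) *$\rho$ is EGF.*
- (b) *$\rho$ is return-dominated over $Y(\Lambda,\zeta,X)$ for some boundary extension.*
- (c) *$\rho$ is coarsely additive, and $\alpha(\gamma)\ge c|\gamma|_{\rm rel}-C$ for some $c,C>0$.*
- (d) *$\rho$ is coarsely additive, and $\alpha(\gamma)\to\infty$ as $|\gamma|_{\rm rel}\to\infty$.*

*In that case (b) holds for every boundary extension witnessing (a).*

The equivalence (a)⇔(b) removes three restrictions from Wang's theorem: divergence, minimality, and the special choice of model. The next theorem says exactly when return-domination can be upgraded to the restricted Anosov property. That property forces divergence, so it cannot replace (b).

**Theorem B.** *For any Gromov model $X$, the following are equivalent.*

- (i) *$\rho$ is Anosov in restriction to $Y(\Lambda,\zeta,X)$ for some boundary extension, minimal or not.*
- (ii) *$\rho$ is coarsely additive and weakly dominated with respect to $X$.*
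- (iii) *$\rho$ is EGF, and $\rho|_P$ is weakly dominated with respect to $X$ for each $P\in\mathcal P$.*

*In that case (i) holds for every boundary extension witnessing that $\rho$ is EGF.*

For the minimal boundary extension, (iii)⇒(i) is contained in Wang's proof. We give a different and shorter construction of the metric. Coarse additivity cannot be dropped from either theorem.

**Theorem C.** *Let $k=1$. There are a finite-index subgroup $\Gamma<\mathrm{SL}(2,\mathbb Z)$, with cusp subgroups $\mathcal P$ and $X=\mathbb H^2$, and a representation $\rho:\Gamma\to\mathrm{SL}(3,\mathbb Z)$ which is not EGF although*
$$\tfrac1{12}|\gamma|_X-C\le\log\frac{\sigma_1}{\sigma_2}(\rho(\gamma))\le\log\frac{\sigma_1}{\sigma_3}(\rho(\gamma))\le2|\gamma|_X+C .$$
*Moreover, $(\Gamma*\mathbb Z,\mathcal P)$ has a weakly dominated, non-EGF representation with Zariski dense image in $\mathrm{SL}(7,\mathbb R)$.*

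**Corollary D.**

1. *A divergent representation is EGF if and only if it is coarsely additive.*
2. *$\rho$ is $P_k$-EGF if and only if $\wedge^k\rho$ is $P_1$-EGF.*
3. *For $m\ge1$, $\rho$ is $P_1$-EGF if and only if $\mathrm{Sym}^m\rho$ is $P_1$-EGF.*
4. *$\rho_1\otimes\rho_2$ is $P_1$-EGF if and only if both $\rho_1$ and $\rho_2$ are (each of dimension at least two).*

*Proof.* Apply (a)⇔(d). Part 1 is immediate. In the other parts, the pair $(\omega,\alpha)$ of the new representation is respectively $(\omega,\alpha)$, $(m\omega,\alpha)$ and $(\omega_{\rho_1}+\omega_{\rho_2},\min(\alpha_{\rho_1},\alpha_{\rho_2}))$. In part 4 we also use $\Delta_{\rho_i}\ge0$. ∎

Weisman [We2] proved that symmetric powers are EGF in the case of projectively convex cocompact representations with virtually abelian peripheral subgroups.

**Sources of the ideas.** Coarse additivity is close in spirit to the Finsler-straightness of Kapovich–Leeb [KL] and the uniform transversality of Zhu [Z1]. The limit maps of §3 are a version of Furstenberg's quasi-projective transformations. The gap in (d) is a uniform version of Weisman's divergence along conical sequences [We1]. The use of pseudo-orbits in §5 follows Conley's construction of attractors.

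## 2. Geometry of the Gromov model

Let $X$ be $\delta$-hyperbolic, give $\partial$ a visual metric, and let $X_R$ be the closed $R$-neighbourhood of $\Gamma o$. We use the following standard facts (see [B, BH]). Note that $\Delta_X(a,b)$ is twice the Gromov product $(a^{-1}o\,|\,bo)_o$.

**(G1)** The point $ao$ is within $\Delta_X(a,b)/2+O(\delta)$ of $[o,abo]$. Suppose $a_n^{-1}\to x$ and $b_n\to y$. An upper bound on $\limsup\Delta_X(a_n,b_n)$ gives a positive lower bound on $d(x,y)$, and conversely, uniformly in the sequences. If $x\ne y$, $a_n\to x'$ and $b_n^{-1}\to y'$, then $a_nb_n\to x'$ and $(a_nb_n)^{-1}\to y'$.

**(G2)** The group $\Gamma$ contains a loxodromic element and acts minimally on $\partial$. Every geodesic line meets $X^{th}$. Hence there is $r>0$, fixed from now on, such that any two distinct points $x,y\in\partial$ satisfy $d(gx,gy)>r$ for some $g\in\Gamma$.

**(G3)** Each $P\in\mathcal P$ acts cocompactly on the boundary of its horoball. A ray ending at the centre of that horoball meets each $X_R$ in a bounded set.

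**(G4)** There is $R_0$ such that, for every geodesic segment $\sigma:[0,t]\to X$, some $\ell\in\mathcal G$ satisfies $d(\ell(s),\sigma(s))\le R_0$ on $[0,t]$. Indeed, any two points are uniformly close to a common geodesic line [ZZ, Lemma A.3], and lines with the same endpoints are uniformly close.

**Lemma 2.1.** *For every $R$ there is $C$ with the following property. If the endpoints of a geodesic segment $\sigma$ are within $R$ of $o$ and $\gamma o$, then $\sigma\cap X_R$ is covered by $|\gamma|_{\rm rel}+1$ subsegments of length at most $C$.*

*Proof.* For $p\in P\in\mathcal P$, the segment $[o,po]$ is uniformly close to the union of the rays from $o$ and $po$ to the fixed point of $P$. By (G3), there is therefore $R'$ such that, for all $p\in\Sigma\cup\bigcup P$, each point of $[o,po]\cap X_{R+2\delta}$ is within $R'$ of $o$ or $po$.

Let $1=h_0,\dots,h_m=\gamma$ be the prefixes of a relative word of length $m=|\gamma|_{\rm rel}$. Let $q_j$ be a point of $\sigma$ nearest to $h_jo$. Take $q\in\sigma\cap X_R$. Either $q$ is within $2R$ of $q_0$ or $q_m$, or it lies between $q_{j-1}$ and $q_j$ for some $j$.

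In the second case, $q$ is within $2\delta$ of another side of the quadrilateral $q_{j-1},q_j,h_jo,h_{j-1}o$. If that side is $[h_io,q_i]$, then $d(q,q_i)\le4\delta$. If it is $[h_{j-1}o,h_jo]$, then $d(q,h_io)\le R'+2\delta$ for some $i\in\{j-1,j\}$, so $d(q,q_i)\le2R'+4\delta$. In all cases $q$ is uniformly close to some $q_i$. ∎

In particular, $|g^n|_{\rm rel}\to\infty$ for loxodromic $g$.

**Lemma 2.2.** *There are constants $R_1,C$ and a finite symmetric set $\Phi\subset\Gamma$ with the following property. Let $|\gamma|_X\ge1$, and let $\sigma$ be a geodesic from $o$ to $\gamma o$. Then there are times $0=t_0<\dots<t_n=|\gamma|_X$ and elements $1=\gamma_0,\dots,\gamma_n=\gamma$ such that, writing $\gamma_{ij}=\gamma_i^{-1}\gamma_j$:*

1. *$t_i-t_{i-1}\ge1$ and $d(\gamma_io,\sigma(t_i))\le R_1$;*
2. *$\gamma_{i-1,i}\in\Phi\cup\bigcup_{P\in\mathcal P}\Phi P\Phi$;*
3. *$\Delta_X(\gamma_{ij},\gamma_{jl})\le6R_1$ for $i\le j\le l$;*
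4. *$C^{-1}|\gamma_{ij}|_{\rm rel}\le j-i\le C(|\gamma_{ij}|_{\rm rel}+1)$ for $i\le j$.*

*Proof.* Choose $R_1$ with $X^{th}\subset X_{R_1}$. As long as $t_{i-1}\le|\gamma|_X-1$, let $t_i$ be the first time $\ge t_{i-1}+1$ at which $\sigma$ is in $X^{th}$. Replace the last time by $|\gamma|_X$, and choose the $\gamma_i$ to satisfy 1.

Either $t_i-t_{i-1}\le2$, or $\sigma(t_{i-1})$ and $\sigma(t_i)$ are both within $1$ of the boundary of the same horoball. So 2 follows from (G3) and properness. Part 3 follows from 1. In part 4, the first inequality follows from 2, and the second from 1 and Lemma 2.1. ∎

## 3. Coarse additivity and limit maps

We have $\alpha=2\omega-\log\|\wedge^{k-1}\rho\|-\log\|\wedge^{k+1}\rho\|$, and operator norms are submultiplicative. Hence
$$\alpha(ab)\ge\alpha(a)+\alpha(b)-2\Delta_\rho(a,b).$$
If $\rho$ is coarsely additive, there is therefore $C_0$ such that, in Lemma 2.2,
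$$\alpha(\gamma_{il})\ge\alpha(\gamma_{ij})+\alpha(\gamma_{jl})-C_0\qquad(i\le j\le l).\tag{1}$$

**Proof of (c)⇔(d).** Clearly (c) implies (d). Assume (d). By Lemma 2.2(4) there is $N$, independent of $\gamma$, with $\alpha(\gamma_{i,i+N})\ge C_0+1$. Since $\alpha\ge0$, inequality (1) gives $\alpha(\gamma)\ge\lfloor n/N\rfloor$. As $n\ge|\gamma|_{\rm rel}/C$, (c) follows. ∎

Let $\mathcal T$ be the compact metrizable space of all limits
$$T=(T^+,T^-,T^{(k)},T^{(d-k)})=\lim\big(\gamma_n,\ \gamma_n^{-1},\ [\wedge^k\rho(\gamma_n)],\ [\wedge^{d-k}\rho(\gamma_n)]\big)$$
in $\partial\times\partial\times\mathbb P(\mathrm{End}\wedge^k\mathbb K^d)\times\mathbb P(\mathrm{End}\wedge^{d-k}\mathbb K^d)$. We then write $\gamma_n\to T$. Every sequence leaving all finite sets has such a convergent subsequence.

We represent $T^{(j)}$ by an operator of norm one. Then
$$\sigma_2(T^{(k)})=\lim e^{-\alpha(\gamma_n)},\qquad\sigma_2(T^{(d-k)})=\lim e^{-\alpha(\gamma_n^{-1})}.$$
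Let $\kappa(T)\in[0,1]$ be the larger of these two numbers. For $g\in\Gamma$ put $gT=\lim g\gamma_n$, so that $(gT)^+=gT^+$ and $(gT)^-=T^-$.

For a subspace $V$, let $\hat V$ be a unit Plücker vector. We say that $T$ is *defined at* the flag $F=(V,W)$ if $T^{(k)}\hat V\ne0$ and $T^{(d-k)}\hat W\ne0$. This holds on a dense open set of flags. The two vectors then represent a flag $TF$, and $\gamma_nF_n\to TF$ whenever $\gamma_n\to T$ and $F_n\to F$.

**Lemma 3.1.** *The representation $\rho$ is coarsely additive if and only if $T^{(k)}S^{(k)}\ne0$ for all $T,S\in\mathcal T$ with $T^-\ne S^+$. In that case, for such $T$ and $S$, the tuple*
$$TS:=(T^+,S^-,T^{(k)}S^{(k)},T^{(d-k)}S^{(d-k)})$$
*lies in $\mathcal T$, and $a_nb_n\to TS$ whenever $a_n\to T$ and $b_n\to S$.*

*Proof.* Let $a_n\to T$ and $b_n\to S$. Since $\|\wedge^{d-k}g\|=\|\wedge^kg^{-1}\|$ on $\mathrm{SL}(d,\mathbb K)$, we have
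$$\|T^{(k)}S^{(k)}\|=\lim e^{-\Delta_\rho(a_n,b_n)},\qquad\|T^{(d-k)}S^{(d-k)}\|=\lim e^{-\Delta_\rho(b_n^{-1},a_n^{-1})}.$$
If $T^-\ne S^+$, then $\Delta_X(a_n,b_n)=\Delta_X(b_n^{-1},a_n^{-1})$ is bounded. Coarse additivity then makes both products nonzero, and $a_nb_n\to TS$ by (G1).

Conversely, suppose $\Delta_X(a_n,b_n)$ is bounded and $\Delta_\rho(a_n,b_n)\to\infty$. We have $\Delta_\rho(a,b)\le\omega(g)+\omega(g^{-1})$ for both $g=a$ and $g=b$, so both sequences leave all finite sets. Subsequential limits satisfy $T^-\ne S^+$ and $T^{(k)}S^{(k)}=0$. ∎

## 4. Proof of (a)⇒(d)

Let $\rho$ be EGF, with data $\zeta$ and $(\Omega_y)$. Let $A_x$ and $O_y$ be the projections of $\zeta^{-1}(x)$ and $\Omega_y$ to $\mathrm{Gr}_k(\mathbb K^d)$. Then $A_x$ is compact and nonempty, $O_y$ is open, and $A_x\subset O_y$ for $x\ne y$.

For a $(d-k)$-plane $W$, let $f_W$ be the linear form $v\mapsto v\wedge\hat W$ on $\wedge^k\mathbb K^d$. Thus $V$ is transverse to $W$ exactly when $f_W(\hat V)\ne0$.

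**Lemma 4.1.** *If $T\in\mathcal T$ and $V\in O_{T^-}$, then $T^{(k)}\hat V\ne0$, and this vector represents an element of $A_{T^+}$.*

*Proof.* Let $\gamma_n\to T$. A flag of $\Lambda$ outside $\zeta^{-1}(T^+)$ provides a $(d-k)$-plane transverse to all of $A_{T^+}$. So there are a neighbourhood $U$ of $A_{T^+}$ and a nonempty open set $\mathcal W$ of $(d-k)$-planes, each transverse to all of $U$. By (E), there is a neighbourhood $B$ of $V$ with $\gamma_nB\subset U$ for large $n$.

The set $\mathcal W$ is Zariski dense in the Grassmannian, so the forms $f_W$ with $W\in\mathcal W$ span the dual of $\wedge^k\mathbb K^d$. Choose $W\in\mathcal W$ with $f_W\circ T^{(k)}\ne0$. The form $f_W\circ\wedge^k\rho(\gamma_n)$ is proportional to $f_{W_n}$, where $W_n=\gamma_n^{-1}W$. Hence $W_n$ converges to a plane $W'$ such that $f_{W'}$ is proportional to $f_W\circ T^{(k)}$.

Write $W_n=u_nW'$ with $u_n\to1$ in $\mathrm{SL}(d,\mathbb K)$. For large $n$, the plane $W_n$ is transverse to all of $B$, and $u_nV\in B$. So $W'$ is transverse to $V$, which gives $f_W(T^{(k)}\hat V)\ne0$. Therefore $T^{(k)}\hat V$ is nonzero and represents $\lim\gamma_nV$. This limit lies in $A_{T^+}$ by (E). ∎

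**Coarse additivity.** Let $T^-\ne S^+$ and pick $V\in O_{S^-}$. By Lemma 4.1, $S^{(k)}\hat V$ represents an element of $A_{S^+}\subset O_{T^-}$. Applying the lemma again gives $T^{(k)}S^{(k)}\hat V\ne0$. By Lemma 3.1, $\rho$ is coarsely additive.

**Lemma 4.2.** *If $T\in\mathcal T$ satisfies $T^+\ne T^-$ and $TT=T$, then $T^{(k)}$ has rank one.*

*Proof.* Let $\gamma_n\to T$, and take singular value decompositions $\rho(\gamma_n)=u_n\,\mathrm{diag}(\sigma_i)\,u_n'$. Pass to a subsequence such that $u_n\to u$, the $u_n'$ converge, and all ratios $\sigma_i/\sigma_k$ converge in $[0,\infty]$. Let $p$ be the number of infinite limits and $q$ the number of nonzero limits, so that $p<k\le q$.

The image of $T^{(k)}$ is spanned by the vectors $(\wedge^ku)e_I$, where $e_I$ are the standard basis vectors with $\{1,\dots,p\}\subset I\subset\{1,\dots,q\}$. The $k$-planes represented in this image therefore form the set
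$$Z=\{V:\ u\langle e_1,\dots,e_p\rangle\subset V\subset u\langle e_1,\dots,e_q\rangle\}.$$
Suppose the rank is at least two. Then $q>k$, so $Z$ is a Grassmannian of positive dimension. It is connected and contains a projective line of $\mathbb P(\wedge^k\mathbb K^d)$.

Since $TT=T$, the map $T^{(k)}$ fixes $Z$ pointwise. By Lemma 4.1 it sends $O_{T^-}$ into $Z\cap A_{T^+}$. As $A_{T^+}\subset O_{T^-}$, we get
$$Z\cap O_{T^-}=Z\cap A_{T^+}\neq\emptyset .$$
This set is open and closed in $Z$, so $Z\subset A_{T^+}$. But some $f_W$ vanishes nowhere on $A_{T^+}$, whereas every linear form vanishes somewhere on each projective line. This is a contradiction. ∎

**The gap.** Suppose that $|\gamma^{[m]}|_{\rm rel}\to\infty$ while $\alpha(\gamma^{[m]})\le M$. Decompose $\gamma^{[m]}$ as in Lemma 2.2, with $n_m\to\infty$ steps, and put $q_m=\lfloor\sqrt{n_m}\rfloor$. For fixed $i<j$, the elements $\gamma^{[m]}_{iq_m,\,jq_m}$ leave all finite sets as $m\to\infty$. By a diagonal argument we may assume that they converge to some $T_{ij}\in\mathcal T$, for all $i<j$ in $\mathbb N$.

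By Lemma 2.2(3), (G1), Lemma 3.1 and (1), there is $r_1>0$ such that, for all $i<j<l$,
$$d(T_{ij}^-,T_{jl}^+)\ge r_1,\qquad T_{ij}T_{jl}=T_{il},\qquad\sigma_2(T_{ij}^{(k)})\ge e^{-M-2C_0}.$$

Given $\varepsilon>0$, cover $\mathcal T$ by finitely many sets of diameter less than $\varepsilon$. By Ramsey's theorem there are $i<j<l$ such that $T_{ij}$, $T_{jl}$ and $T_{il}$ lie in the same set. Let $\varepsilon\to0$ and pass to a common limit $T$. Then $d(T^-,T^+)\ge r_1$. The product is continuous where it is defined, so $TT=T$. Finally $\sigma_2(T^{(k)})>0$, which contradicts Lemma 4.2. This proves (d). ∎

## 5. Proof of (d)⇒(a)

Assume (d). Give each projective space the metric "sine of the angle", and give $\mathrm{Fl}$ the maximum of the two Plücker metrics.

The flags coming from rank-one limits need not form a boundary set, because limits of higher rank do not contract open sets to points. We start from these flags and then enlarge the set.

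**Step 1: the core.** If $\kappa(S)=0$, then $S$ takes a single value $F(S)\in\mathrm{Fl}$ wherever it is defined. Put
$$\Lambda_0=\{(S^+,F(S)):\ S\in\mathcal T,\ \kappa(S)=0\}\subset\partial\times\mathrm{Fl}.$$
This set is compact and $\Gamma$-invariant. It is nonempty by (d), since $|\cdot|_{\rm rel}$ is unbounded. By minimality of the action on $\partial$, it surjects onto $\partial$. Lemma 3.1 gives:

(∗) If $(x,F)\in\Lambda_0$ and $T^-\ne x$, then $T$ is defined at $F$ and $(T^+,TF)\in\Lambda_0$.

We claim that flags of $\Lambda_0$ over distinct points are transverse. Let $(x,(V,W))$ and $(y,(V',W'))$ lie in $\Lambda_0$, with $x\ne y$. Suppose the second comes from $\gamma_n\to S$, and pass to a subsequence with $\gamma_n^{-1}\to T$. Then $T^-=y$, so $T^{(k)}\hat V\ne0$ by (∗). Take normalized limits in the identity $(g^{-1}v)\wedge w=v\wedge(gw)$ with $g=\rho(\gamma_n)$. We find that $\hat V\wedge S^{(d-k)}w\ne0$ for some $w$. The image of $S^{(d-k)}$ is spanned by $\hat W'$, so $V\oplus W'=\mathbb K^d$. The claim follows by symmetry.

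**Step 2: Lipschitz bounds.** By (∗) and compactness, there is $\eta\in(0,1)$ such that $\|T^{(k)}\hat V\|\ge2\eta$ and $\|T^{(d-k)}\hat W\|\ge2\eta$ whenever $(x,(V,W))\in\Lambda_0$ and $d(x,T^-)\ge r$. On the $\eta/2$-ball about such a flag, both norms remain at least $\eta$.

For an operator $A$ and unit vectors $v,w$ outside its kernel,
$$d([Av],[Aw])\le\frac{\sigma_1(A)\sigma_2(A)}{\|Av\|\,\|Aw\|}\,d([v],[w]).$$
With $L=\eta^{-2}$ we obtain:

(∗∗) If $(x,F)\in\Lambda_0$ and $d(x,T^-)\ge r$, then $T$ is defined and $L\kappa(T)$-Lipschitz on the $\eta/2$-ball about $F$.

**Step 3: long products contract.** We claim that there is $N\ge1$ such that
$$\kappa(T_N\cdots T_1)\le\frac1{2L}\quad\text{whenever } d(T_i^+,T_{i+1}^-)\ge r\text{ for }1\le i<N.\tag{2}$$

Take $g_{i,n}\to T_i$ and put $h_n=g_{N,n}\cdots g_{1,n}$. By Lemma 3.1, every consecutive subproduct converges to the corresponding product in $\mathcal T$. So, by (G1), for large $n$ the $N-1$ points $g_{N,n}\cdots g_{i+1,n}\,o$ lie within a distance of $[o,h_no]$ that depends only on $r$. Their mutual distances tend to infinity. Lemma 2.1 then gives $|h_n^{\pm1}|_{\rm rel}\ge N-2$ for large $n$. By (d), inequality (2) holds once $N$ is large enough.

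**Step 4: pseudo-orbits stay near the core.** Put $M_1=NL^N$ and $M=2M_1L^N+M_1$. Take $\varepsilon>0$ with $(M+1)\varepsilon<\eta/2$.

A *chain* is a finite sequence $(x_i,F_i)_{0\le i\le n}$, with $n\geq 0$ and $(x_0,F_0)\in\Lambda_0$, in which
$$(x_i,F_i)=(T_i^+,T_iF'_{i-1}),\qquad d(x_{i-1},T_i^-)>r,\qquad d(F'_{i-1},F_{i-1})<\varepsilon,$$
for some flag $F'_{i-1}$ and some $T_i\in\mathcal T$ defined at $F'_{i-1}$. Put $G_0=F_0$ and $G_i=T_iG_{i-1}$. By (∗), $(x_i,G_i)\in\Lambda_0$. We claim that
$$d(F_i,G_i)\le M\varepsilon\quad\text{for all }i.\tag{3}$$

Suppose that $m$ is a multiple of $N$ and $d(F_m,G_m)\le2M_1\varepsilon$. This holds for $m=0$. Put $H_m=F_m$ and $H_i=T_iH_{i-1}$. For $m\le i\le \min(m+N,n)$, induction on $i$ gives
$$d(H_i,G_i)\le2M_1L^{i-m}\varepsilon,\qquad d(F_i,H_i)\le(L+\dots+L^{i-m})\varepsilon\le M_1\varepsilon .$$
Indeed, the bounds for $i-1$ place $H_{i-1}$ and $F'_{i-1}$ within $(M+1)\varepsilon$ of $G_{i-1}$, where $T_i$ is defined and $L$-Lipschitz by (∗∗). This proves (3) for these $i$.

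If $m+N\le n$, apply (∗∗) and (2) to $T_{m+N}\cdots T_{m+1}$. This gives $d(H_{m+N},G_{m+N})\le M_1\varepsilon$. Hence $d(F_{m+N},G_{m+N})\le2M_1\varepsilon$, and (3) follows by induction on $m$.

**Step 5: the boundary extension.** Let $\Lambda\subset\partial\times\mathrm{Fl}$ be the closure of the set of endpoints of chains. It contains $\Lambda_0$. It is $\Gamma$-invariant, since $T_n$ may be replaced by $gT_n$. By (3), for every $(x,F)\in\Lambda$ there is $(x,G)\in\Lambda_0$ with $d(F,G)\le M\varepsilon$. Moreover:

(∗∗∗) If $(x,F)\in\Lambda$, $d(x,T^-)>r$ and $d(F',F)<\varepsilon$, then $T$ is defined at $F'$ and $(T^+,TF')\in\Lambda$.

Here $T$ is defined at $F'$ by (∗∗). The two strict inequalities persist when $(x,F)$ is replaced by a nearby chain endpoint, and that chain extends to $(T^+,TF')$.

The pairs $(x,G),(y,G')\in\Lambda_0$ with $d(x,y)\ge r$ form a compact set of transverse pairs. Choose $\varepsilon$ so small that moving both flags of such a pair by at most $M\varepsilon$ preserves transversality. By (G2) and invariance, any two flags of $\Lambda$ over distinct points are then transverse.

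No flag is transverse to itself, so $\Lambda$ projects injectively to $\mathrm{Fl}$. We identify it with its compact image. The first coordinate then defines a boundary extension $\zeta:\Lambda\to\partial$ with transverse fibres.

**Step 6: the dynamics.** Writing $B(F,\varepsilon)$ for the open ball, put
$$\Omega_y=\bigcup\big\{g\,B(F,\varepsilon):\ g\in\Gamma,\ F\in\Lambda,\ d(\zeta(F),g^{-1}y)>r\big\}.$$
Let $Z\subset\partial$ be compact, and let $F\in\Lambda$ with $x=\zeta(F)\notin Z$. By (G2), finitely many open sets $\{y:d(g_i^{-1}x,g_i^{-1}y)>r\}$ cover $Z$. The neighbourhood $\bigcap_ig_iB(g_i^{-1}F,\varepsilon)$ of $F$ lies in $\Omega_y$ for every $y\in Z$. This proves (E′), and in particular $\Omega_y\supset\Lambda\setminus\zeta^{-1}(y)$.

For (E), let $\gamma_n\to x$, $\gamma_n^{-1}\to y$ and $F_n\to F_\infty\in\Omega_y$. It suffices to show that a subsequence of $\gamma_nF_n$ converges to a point of $\zeta^{-1}(x)$. Write $F_\infty=gF'$, where $F\in\Lambda$, $d(F',F)<\varepsilon$ and $d(\zeta(F),g^{-1}y)>r$. Along a subsequence $\gamma_ng\to T$, with $T^+=x$ and $T^-=g^{-1}y$. By (∗∗∗),
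$$\gamma_nF_n=(\gamma_ng)(g^{-1}F_n)\longrightarrow TF'\in\zeta^{-1}(x).$$
Thus $\rho$ is EGF. ∎

## 6. Flows

The map $\pi:Y\to X$, $\pi(x,y,\ell)=\ell(0)$, is equivariant and proper. Every compact subset of $Y$ lies in some compact set $K_R=\{z:d(\pi(z),o)\le R\}$. It therefore suffices to check return-domination on the sets $K_R$. Note that $\Gamma K_R=\pi^{-1}(X_R)$.

Fix a splitting and a metric. An *$R$-return* is a triple $(z,t,\gamma)$ with $t\ge0$, $z\in K_R$ and $z':=\gamma^{-1}\phi^tz\in K_R$. For such a triple, $\big|t-|\gamma|_X\big|\le2R$, and $\rho(\gamma)$ carries the splitting at $z'$ to the splitting at $z$. Let $J(z,t,\gamma)$ be the logarithm of the factor by which $\rho(\gamma):E^s_{z'}\to E^s_z$ multiplies the standard norm of Plücker vectors.

**Lemma 6.1.** *Fix $R$. On any family of $R$-returns, $D(z,t)$ is bounded if and only if $\omega(\gamma)-J(z,t,\gamma)$ is bounded. In that case $D(z,t)$ and $e^{-\alpha(\gamma)}$ agree up to a bounded factor on the family.*

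*Proof.* At $z$ and $z'$, choose bases of $E^s$ and $E^u$ that are orthonormal for the metric. The resulting frames of $\mathbb K^d$ lie in a compact subset of $\mathrm{GL}(d,\mathbb K)$ depending only on $R$. In these frames $\rho(\gamma)$ is block diagonal, say $A\oplus B$. Its singular values agree with those of $A\oplus B$ up to bounded factors. Also
$$J=\log|\det A|+O(1),\qquad D(z,t)=\sigma_1(B)/\sigma_k(A).$$
The singular values of $A\oplus B$ are those of $A$ together with those of $B$. Hence
$$\max(1,D)\le\frac{\|\wedge^k(A\oplus B)\|}{|\det A|}\le\max(1,D)^k,$$
which proves the first assertion. If $D\le C$ with $C\ge1$, then $A\oplus C^{-1}B$ has $\sigma_{k+1}/\sigma_k=D/C$. This proves the second. ∎

**Proof of (a)⇒(b).** Let $\zeta$ be any boundary extension witnessing (a). For $z=(x,y,\ell)$, let $E^s_z$ be the $k$-plane of $x$ and $E^u_z$ the $(d-k)$-plane of $y$. By transversality this is a splitting.

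We claim that $\omega-J$ is bounded on $R$-returns. Otherwise it tends to infinity along returns $(z_n,t_n,\gamma_n)$. Then $\gamma_n$ leaves all finite sets and $t_n\to\infty$. Pass to a subsequence with $\gamma_n\to T$ and $z_n'\to z'=(x',y',\ell')$. Then $T^{(k)}$ kills the Plücker vector of $E^s_{z'}$. On the other hand, $\gamma_n^{-1}o$ is within $R$ of $\pi(\phi^{-t_n}z'_n)$, so $T^-=\ell'(-\infty)\ne\zeta(x')$. Thus $E^s_{z'}\in O_{T^-}$, contradicting Lemma 4.1.

Lemma 6.1 now gives
$$D(z,t)\le C_R\,e^{-\alpha(\gamma)}\quad\text{for all $R$-returns.}\tag{4}$$
We have already shown that (a) implies (c), so $\alpha(\gamma)\ge c|\gamma|_{\rm rel}-C$. By Lemma 2.1, the orbit segment spends time at most $C'_R(|\gamma|_{\rm rel}+1)$ in $\Gamma K_R$. Since $D$ is $\Gamma$-invariant, (b) follows. ∎

**Proof of (b)⇒(c).** By (b), $D$ is bounded on $R$-returns for every $R$, so Lemma 6.1 applies to all of them.

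Let $\Delta_X(a,b)\le R$. By (G1), (G4) and surjectivity of $\zeta$, there are $z\in Y$ and $0\le s\le t$ such that
$$(z,s,a),\qquad(a^{-1}\phi^sz,\,t-s,\,b),\qquad(z,t,ab)$$
are $R'$-returns, with $R'$ depending only on $R$. The value of $J$ on the third is the sum of its values on the first two. Since $\omega-J$ is bounded on $R'$-returns, $\Delta_\rho(a,b)$ is bounded in terms of $R$. So $\rho$ is coarsely additive.

Now let $|\gamma|_X\ge1$. Take $\sigma$ and $t_0,\dots,t_n$ as in Lemma 2.2, and let $z$ shadow $\sigma$ as in (G4). Put $R=R_0+R_1+1$. Then $(z,t_n,\gamma)$ is an $R$-return, and the orbit lies in $\Gamma K_R$ during each interval $[t_i,t_i+1]$ with $i<n$. Hence $D(z,t_n)\le Ce^{-cn}$. Lemma 6.1 and Lemma 2.2(4) give (c). ∎

This completes the proof of Theorem A.

### Proof of Theorem B

**(i)⇒(ii).** Condition (i) implies (b), and hence coarse additivity. By (G4), each $\gamma$ occurs in an $R_0$-return with $t=|\gamma|_X$. Lemma 6.1 then gives $e^{-\alpha(\gamma)}\le Ce^{-c|\gamma|_X}$.

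**(ii)⇒(iii).** Weak domination implies divergence, so (d) holds and $\rho$ is EGF. Weak domination passes to each $P$.

**(iii)⇒(ii).** By Theorem A, (c) holds. Decompose $\gamma$ as in Lemma 2.2. Multiplication by elements of $\Phi$ changes $\alpha$ and $|\cdot|_X$ by bounded amounts. So (iii) gives $\alpha(\gamma_{i-1,i})\ge c|\gamma_{i-1,i}|_X-C$. By (1), $\alpha(\gamma)\ge c|\gamma|_X-C'n$. By Lemma 2.2(4) and (c), $n\le C''(\alpha(\gamma)+1)$. The last two inequalities give weak domination.

**(ii)⇒(i).** Take any boundary extension witnessing that $\rho$ is EGF, the splitting used above, and any metric $|\cdot|_z$. Choose a continuous $\Gamma$-invariant function $\chi:Y\to[0,1]$ that is positive on $\pi^{-1}(X^{th})$ and supported in some $\Gamma K_R$. By (4) and weak domination, there are $c>0$ and $C\ge1$ such that, for this metric,
$$D(z,t)\le Ce^{-ct}\quad\text{whenever }\chi(z)>0\text{ and }\chi(\phi^tz)>0.\tag{5}$$

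Every orbit meets $\{\chi>0\}$ by (G2), so
$$H(z)=\min_{s\in\mathbb R}\big(|s|+1/\chi(\phi^sz)\big)$$
is finite. It is continuous, because the minimum may locally be taken over a fixed compact interval. It is $\Gamma$-invariant and satisfies $|H(\phi^tz)-H(z)|\le|t|$. Moreover, $\chi(\phi^sz)>0$ for some $s$ with $|s|<H(z)$. Therefore the formula
$$\|v+w\|_z^2=\int_{-H(z)}^{H(z)}\chi(\phi^sz)\big(e^{2cs}|v|^2_{\phi^sz}+|w|^2_{\phi^sz}\big)\,ds\qquad(v\in E^s_z,\ w\in E^u_z)$$
defines a metric.

Fix $z$ and nonzero $v\in E^s_z$, $w\in E^u_z$. The quantity $Q(t)=e^{2ct}\|v\|_{\phi^tz}^2/\|w\|^2_{\phi^tz}$ is the mean of
$$f(s)=e^{2cs}|v|^2_{\phi^sz}/|w|^2_{\phi^sz}$$
over $I_t=[t-H(\phi^tz),\,t+H(\phi^tz)]$, with respect to the measure $\chi(\phi^sz)|w|^2_{\phi^sz}\,ds$.

On the set $\{s:\chi(\phi^sz)>0\}$, let $\bar f(s)$ be the supremum of $f(s')$ over $s'\ge s$ in that set. Then $\bar f$ is non-increasing, and $f\le\bar f\le C^2f$ by (5). Both endpoints of $I_t$ are non-decreasing in $t$, so the mean of $\bar f$ over $I_t$ is non-increasing. Hence $Q(t)\le C^2Q(0)$ for $t\ge0$. This says that $D(z,t)\le Ce^{-ct}$ for the new metric, for every $z$. ∎

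## 7. Proof of Theorem C

In this section $k=1$.

### 7.1. The example in $\mathrm{SL}(3,\mathbb Z)$

The matrices $a=\begin{pmatrix}1&2\\0&1\end{pmatrix}$ and $b=\begin{pmatrix}1&0\\2&1\end{pmatrix}$ freely generate a finite-index subgroup $\Gamma<\mathrm{SL}(2,\mathbb Z)$. Its cusp subgroups are $\mathcal P=\{\langle a\rangle,\langle b\rangle,\langle ab^{-1}\rangle\}$. Take $X=\mathbb H^2$ and $o=i$, so that $\|\gamma\|=e^{|\gamma|_X/2}$. Define
$$\rho(a)=\begin{pmatrix}1&2&0\\0&1&1\\0&0&1\end{pmatrix},\qquad\rho(b)=\begin{pmatrix}1&0&0\\2&1&0\\0&0&1\end{pmatrix}.$$
Then $\rho(\gamma)=\begin{pmatrix}\gamma&u(\gamma)\\0&1\end{pmatrix}$, where $u(\gamma\gamma')=u(\gamma)+\gamma u(\gamma')$. In $\mathrm{SL}(3,\mathbb R)$ we have
$$\alpha(\gamma)=2\omega(\gamma)-\omega(\gamma^{-1}),\qquad\log\frac{\sigma_1}{\sigma_3}(\rho(\gamma))=\omega(\gamma)+\omega(\gamma^{-1}).$$

**The representation is not EGF.** We have $\|a^n\|\asymp\|b^n\|\asymp n$ and $\|a^nb^n\|\asymp n^2$, so $\Delta_X(a^n,b^n)$ is bounded. Also $u(b^n)=0$ and $u(a^nb^n)=u(a^n)=(n(n-1),n)^t$. Hence
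$$\Delta_\rho(a^n,b^n)=2\log n+\log n-2\log n+O(1)\longrightarrow\infty .$$
By Theorem A, $\rho$ is not EGF.

**The estimates.** For $p\in\langle a\rangle$, both $\omega(p)$ and $\alpha(p)$ equal $|p|_X+O(1)$. The matrix $ab^{-1}$ has trace $-2$, so $1$ is not an eigenvalue of it, and $\rho(ab^{-1})$ is conjugate to $ab^{-1}\oplus1$. Hence on $\langle b\rangle$ and $\langle ab^{-1}\rangle$, both $\omega(p)$ and $\alpha(p)$ equal $|p|_X/2+O(1)$. So every step $g=\gamma_{i-1,i}$ in Lemma 2.2 satisfies
$$\omega(g^{\pm1})\le|g|_X+C,\qquad\alpha(g)\ge\tfrac12|g|_X-C.\tag{6}$$

Decompose $\gamma$ as in that lemma. Put $t=|\gamma|_X$ and $m=\max_i(t_i-t_{i-1})$. From $u(\gamma)=\sum_i\gamma_{i-1}u(\gamma_{i-1,i})$ we get
$$\|u(\gamma)\|\le C\sum_ie^{t_{i-1}/2}e^{t_i-t_{i-1}}\le Ce^{m/2}\sum_ie^{t_i/2}\le C'e^{(t+m)/2},$$
because the $t_i$ are $1$-separated. The reversed decomposition gives the same bound for $u(\gamma^{-1})$. Thus
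$$t/2\le\omega(\gamma^{\pm1})\le(t+m)/2+C.$$
Since $m\le t$, this proves the upper bound in Theorem C. It also gives
$$\alpha(\gamma)\ge(t-m)/2-C.\tag{7}$$

Next write $\gamma=xgy$, where $g$ is a step with $t_i-t_{i-1}=m$. Then $|x|_X+|y|_X\le t-m+C$. Multiplying by a matrix $h$ changes $\log(\sigma_1/\sigma_2)$ by at most $\log(\sigma_1/\sigma_3)(h)$. So (6) and the upper bound just proved give
$$\alpha(\gamma)\ge m/2-2(t-m)-C.\tag{8}$$
Adding five times (7) to (8) gives $6\alpha(\gamma)\ge t/2-C$, which is the lower bound.

### 7.2. A Zariski dense example

We use a standard ping-pong estimate (compare [TsW]).

Let $\Gamma$ act on $\mathbb R^7=\{\text{symmetric }3\times3\text{ matrices}\}\oplus\mathbb R$ by
$$\rho'(\gamma)(Q,s)=(\rho(\gamma)Q\rho(\gamma)^t,s),$$
and use the inner product $\mathrm{tr}(QQ')+ss'$. The singular values of $\rho'(\gamma)$ are $1$ and the products $\sigma_i\sigma_j$, $i\le j$, of those of $\rho(\gamma)$. Since $\sigma_1\sigma_2\ge1$, we have $\omega_{\rho'}=2\omega_\rho$ and $\alpha_{\rho'}=\alpha_\rho$.

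The vectors $v_\pm=(I,\pm\sqrt3)/\sqrt6$ are orthonormal. For $\gamma\ne1$, the integer matrix $\rho(\gamma)$ has infinite order, so it is not orthogonal. Hence $\tau=\mathrm{tr}(\rho(\gamma)\rho(\gamma)^t)\ge4$. For all four choices of signs,
$$\langle\rho'(\gamma)v_\pm,v_\pm\rangle\ge(\tau-3)/6\ge\tau/24\ge\|\rho'(\gamma)\|/24 .$$

Choose an orthonormal basis $f_1,\dots,f_7$ with two properties.

- The vectors $f_1,f_7$ are so close to $v_+,v_-$ that $|\langle\rho'(\gamma)f_i,f_j\rangle|\ge\|\rho'(\gamma)\|/25$ for $i,j\in\{1,7\}$ and all $\gamma\ne1$.
- All off-diagonal entries of the nilpotent matrix $\log\rho'(a)$ in this basis are nonzero.

The second condition holds for a dense set of bases. Indeed, $\log\rho'(a)$ is not scalar, so each off-diagonal entry is a nonzero analytic function on $\mathrm{SO}(7)$.

Extend $\rho'$ to $\Gamma*\langle h\rangle$ by $\rho'(h)f_i=e^{\lambda_i}f_i$. Here $\sum\lambda_i=0$, the numbers $\lambda_1,\dots,\lambda_6$ are linearly independent over $\mathbb Q$, and $\lambda_i-\lambda_{i+1}\ge\lambda$ for a large constant $\lambda$.

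The Lie algebra of the Zariski closure of the image contains the traceless diagonal matrices and $\log\rho'(a)$. It therefore contains every root space, and the image is Zariski dense.

Let $X'$ be the universal cover of the wedge of $\Gamma\backslash\mathbb H^2$ with a circle of length one, attached at the image of $o$. This tree of hyperbolic planes is a Gromov model of $(\Gamma*\langle h\rangle,\mathcal P)$, and it contains $\mathbb H^2$ isometrically. The pairs $(a^n,b^n)$ still violate coarse additivity, so $\rho'$ is not EGF.

It remains to prove weak domination. Let $\mathcal C$ be the set of nonzero vectors making an angle at most $1/100$ with $\mathbb Rf_1$ or $\mathbb Rf_7$. For $v\in\mathcal C$ and $\gamma\ne1$ in $\Gamma$, the $f_1$- and $f_7$-coordinates of $\rho'(\gamma)v$ both have absolute value at least $\|\rho'(\gamma)\|\|v\|/40$. So, for $\lambda$ large and $n\ne0$,
$$\rho'(h^n\gamma)v\in\mathcal C,\qquad\|\rho'(h^n\gamma)v\|\ge\tfrac1{40}\|\rho'(h^n)\|\,\|\rho'(\gamma)\|\,\|v\|.$$

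Let $w=h^{n_0}\gamma_1h^{n_1}\cdots\gamma_lh^{n_l}$, with all $n_i\ne0$ and all $\gamma_i\in\Gamma\setminus\{1\}$. Iterate the last estimate, starting from $f_1$ or $f_7$ according to the sign of $n_l$. It shows that $\omega_{\rho'}(w)$ is at least the sum of the values of $\omega_{\rho'}$ on the syllables, minus $l\log40$. Since $\alpha_{\rho'}=2\omega_{\rho'}-\log\|\wedge^2\rho'\|$, we obtain
$$\alpha_{\rho'}(w)\ge\lambda\sum_i|n_i|+\sum_i\Big(\tfrac1{12}|\gamma_i|_X-C\Big)-2l\log40 .$$
We have $|w|_{X'}=\sum|n_i|+\sum|\gamma_i|_X$ and $l\le\sum|n_i|$. So the right side is at least $|w|_{X'}/12$ once $\lambda\ge C+2\log40+1$.

Every element of $\Gamma*\langle h\rangle$ takes the form of $w$ after multiplication by $1$ or $h$ on each side. This changes $\alpha_{\rho'}$ and $|\cdot|_{X'}$ by bounded amounts. Hence $\rho'$ is weakly dominated with respect to $X'$. ∎
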